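# A SHORT PROOF THAT WORD MAPS ARE DOMINANT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** By a theorem of Borel, a non-trivial word in $r$ letters induces a dominant map $G^r\to G$ on every semisimple algebraic group $G$. We give a short proof, valid in all characteristics, which uses neither division algebras nor equal rank subgroups. One induction on the rank leaves only $\mathrm{SL}_2$ and $\mathrm{SL}_3$. The first is settled by computing a leading coefficient, and the second by unique factorization of polynomials.

&nbsp;

Fix an element $w$ of the free group $F_r$ with basis $x_1,\ldots,x_r$. Substituting elements of a group $G$ for the letters gives the **word map**
$$f_{w,G}\colon G^r\to G,\qquad g=(g_1,\ldots,g_r)\mapsto w(g).$$
Its image, the set of **values** of $w$ on $G$, is stable under conjugation. Semisimple groups are understood to be connected. The purpose of this note is to give a simpler proof of the following result.

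**Theorem 1:** *Let $G$ be a semisimple algebraic group over an arbitrary field $K$. If $w\neq 1$, then the morphism $f_{w,G}$ is dominant; equivalently, its image contains a non-empty Zariski-open subset of $G$.*

The theorem is due to Borel [1]. Larsen [6] found it independently and used it to show that word maps on finite simple groups have large image. Both proofs have two stages. The first is an induction for $\mathrm{SL}_n$, which requires a value of $w$ without the eigenvalue $1$. This value is found in an anisotropic form of the group, following an idea of Deligne and Sullivan [4]; in [6] it comes from a division algebra over a global field and the Tits alternative. The second stage reaches the other simple groups by exhibiting in each an equal rank subgroup with all factors of type A.

Kanel-Belov, Kunyavskiĭ and Plotkin [5] sketch a variant of the first stage based on Amitsur's theorem on generic matrices. The argument closest to ours is that of Bou-Rabee and Larsen [3, §3.1]. They observe that for $n\ge4$ the inductive step follows from comparing the subgroups $\mathrm{SL}_{n-1}$ and $\mathrm{SL}_{n-2}\times\mathrm{SL}_2$. They retain the second stage, and they treat $\mathrm{SL}_3$ by a division algebra.

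We make two changes. First, we carry out the comparison of [3] in an arbitrary semisimple group, using its Levi subgroups. This removes the second stage, along with the reduction to simple factors and the list of root systems of rank greater than $2$. Second, we replace the division algebra by the remark that scalar matrices act trivially on matrices by conjugation but non-trivially on vectors. That device is familiar from moduli problems, where it obstructs the existence of universal bundles (see [7], [8]). Apart from basic structure theory, we quote only the description of $T/W$ by fundamental characters, which for $\mathrm{SL}_n$ is the theorem on elementary symmetric polynomials.

Extension of scalars does not affect dominance, so from now on $K$ is algebraically closed. We begin with the two groups that the induction does not reach. The first lemma is a classical computation.

**Lemma 2:** *If $w\ne1$, some value of $w$ on $\mathrm{SL}_2$ does not have $1$ as an eigenvalue.*

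*Proof:* After conjugating, we may write $w=x_{a_1}^{b_1}\cdots x_{a_m}^{b_m}$, where every $b_i\neq0$ and either $m=1$ or $a_i\ne a_{i+1}$ for all $i$ modulo $m$. Choose $2r$ distinct lines $L_1^\pm,\ldots,L_r^\pm$ in $K^2$, and let $P_a^\pm$ be the projection onto $L_a^\pm$ with kernel $L_a^\mp$. For $t\in K^\times$, put
$$g_a=tP_a^++t^{-1}P_a^-\in \mathrm{SL}_2,\qquad\text{so that}\qquad g_a^b=t^bP_a^++t^{-b}P_a^-.$$
Then $\operatorname{tr}w(g)$ is a Laurent polynomial in $t$, and the coefficient of $t^{|b_1|+\cdots+|b_m|}$ is $\operatorname{tr}(Q_1\cdots Q_m)$, where $Q_i=P_{a_i}^{\operatorname{sgn}b_i}$.

For every $i$ modulo $m$, the image of $Q_{i+1}$ differs from the kernel of $Q_i$. The product $Q_1\cdots Q_m$ therefore has rank one and acts on its image by a non-zero scalar, which is its trace. Thus $\operatorname{tr}w(g)$ is not constant, and for suitable $t$ it is not $2$. ∎

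**Lemma 3:** *If $w\ne1$, some value of $w$ on $\mathrm{SL}_3$ does not have $1$ as an eigenvalue.*

*Proof:* Suppose that every value has the eigenvalue $1$. Let $X=(X_1,\ldots,X_r)$ be a tuple of $3\times3$ matrices with independent indeterminate entries, and let $R$ be the polynomial ring over $K$ in these entries. Over the fraction field of $R$, consider the matrix
$$M(X)=w(X)^3-\det(w(X))\,I.$$
Any $g\in\mathrm{GL}_3^r$ can be rescaled, one matrix at a time, to some $g'\in\mathrm{SL}_3^r$, and then $M(g)$ is a scalar multiple of the singular matrix $w(g')^3-I$. Hence $\det M=0$. On the other hand, Lemma 2 for the word $w^3$ gives a point of $\mathrm{SL}_2^r\subset\mathrm{SL}_3^r$ at which $M$ has rank $2$. So the kernel of $M$ is a line. Since $R$ has unique factorization, this line is spanned by a vector $v(X)\in R^3$ whose entries have no common factor, and such a vector is unique up to $R^\times=K^\times$.

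For $h\in\mathrm{GL}_3(K)$, the substitution $X\mapsto hXh^{-1}$ is an automorphism of $R$ which takes $M$ to $hMh^{-1}$. Thus $h^{-1}v(hXh^{-1})$ also lies in the kernel of $M$, and its entries have no common factor. By uniqueness,
$$h^{-1}v(hXh^{-1})=c(h)\,v(X)\tag{1}$$
for some $c(h)\in K^\times$. Applying (1) twice shows that $c$ is a homomorphism, and comparing the coefficients of a monomial occurring in $v$ shows that $c$ is a regular function of $h$. Hence $c=\det^k$ for some integer $k$.

Now take $h=tI$. Then $hXh^{-1}=X$, and (1) says that $t^{-1}=t^{3k}$ for all $t\in K^\times$. This is impossible, as $K$ is infinite and $3k\neq-1$. ∎

For the induction we recall some standard facts. Let $G$ be simply connected and semisimple of rank $\ell$. Fix a maximal torus $T$, with Weyl group $W$, simple roots $\alpha_1,\ldots,\alpha_\ell$ and fundamental weights $\omega_1,\ldots,\omega_\ell$. Let
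$$\chi\colon G\to\mathbb A^\ell$$
be the map whose coordinates are the traces of the irreducible representations with highest weights $\omega_1,\ldots,\omega_\ell$. It is invariant under conjugation, and $\chi(y)=\chi(y_s)$, where $y_s$ is the semisimple part of $y$. By [9, §6], it identifies $T/W$ with $\mathbb A^\ell$. In particular,
$$\chi|_T\ \text{ is finite and surjective, and its fibers are the $W$-orbits.}\tag{2}$$
Every semisimple element is conjugate into $T$, and the union of the conjugates of $T$ is dense in $G$. Every $y\in G$ lies in the connected centralizer of $y_s$. Finally, if $\tau\in T$ is regular, meaning that no root takes the value $1$ on it, then its connected centralizer is $T$. For these statements see [2, §§11–13].

*Proof of Theorem 1:* We argue by induction on the rank $\ell$; if $\ell=0$, the group is trivial. An isogeny carries a dense set of values to a dense set of values, so we may take $G$ to be simply connected. Let $Y\subset\mathbb A^\ell$ be the closure of $\chi(f_{w,G}(G^r))$. It is irreducible because $G^r$ is.

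It is enough to show that $Y=\mathbb A^\ell$. Indeed, $\chi(f_{w,G}(G^r))$ then contains a dense open set, so every $\tau$ in some dense open subset of $T$ is regular and satisfies $\chi(\tau)=\chi(y)$ for a value $y$ of $w$. By (2), after conjugating $y$ we have $y_s=\tau$. Then $y\in T$, so $y=\tau$. The values of $w$ thus include a dense subset of $T$ together with all its conjugates, and so they are dense in $G$.

Suppose, then, that $Y\ne\mathbb A^\ell$. For each $i$, the root subgroups belonging to $\pm\alpha_j$, $j\ne i$, generate a semisimple subgroup $G_i$ of rank $\ell-1$, with maximal torus $T_i=\ker\omega_i$. By induction, the values of $w$ on $G_i$ are dense in $G_i$, so $Y$ contains $\chi(T_i)$. By (2), this is a closed set of dimension $\ell-1$. Since $Y$ is irreducible of dimension less than $\ell$,
$$Y=\chi(T_1)=\cdots=\chi(T_\ell).\tag{3}$$

By (2) and (3), each $T_i$ lies in the union of the finitely many tori $\sigma(T_1)$, $\sigma\in W$. Being irreducible of the same dimension, it equals one of them. The characters of $T$ trivial on $T_i$ are the integer multiples of $\omega_i$, so $\omega_i=\pm\sigma(\omega_1)$. Hence all the fundamental weights lie in
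$$W\omega_1\,\cup\,W(-\omega_1).$$
A $W$-orbit contains only one dominant weight, so $\ell\le2$. If $\ell=2$, the two orbits must be distinct, so $-1\notin W$, which rules out $A_1\times A_1$, $B_2$ and $G_2$. Therefore $G$ is $\mathrm{SL}_2$ or $\mathrm{SL}_3$.

For these two groups, $\chi$ records the characteristic polynomial, and $T_1$ consists of the diagonal elements with first entry $1$. So (3) implies that every value of $w$ has the eigenvalue $1$, contrary to Lemma 2 or Lemma 3. ∎

&nbsp;
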